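\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\def\FF{\mathbb{F}}
\def\ZZ{\mathbb{Z}}
\def\RR{\mathbb{R}}
\def\PP{\mathbb{P}}
\def\bd{\mathbf{d}}
\def\be{\mathbf{e}}
\def\bz{\mathbf{z}}
\def\ve{\varepsilon}
\def\St{\mathrm{St}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\lead}{lead}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}
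\title{The distribution of slopes of Drinfeld cusp forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the analogue of Gouv\^ea's slope distribution problem for the $t$-adic slopes of Drinfeld cusp forms of level one over $\FF_q[t]$, for every power $q$ of a prime $p$. The normalized slopes have no limit distribution as the weight $k$ grows. Instead they approach a closed curve of purely atomic measures, parametrized by $\log_pk$ modulo $1$, with error $O(k^{-1/2})$.

The proof goes through an exact formula for all slopes of level $\Gamma_1(t)$. The formula also gives the bound $q^{n-1}$ for the $n$-th smallest slope that was suggested by Hattori.
\end{abstract}

\keywords{Drinfeld modular forms, slopes, tilting modules}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $p$ be any prime, $q=p^f$ and $A=\FF_q[t]$. Let $v_t$ be a $t$-adic valuation on the algebraic closure of $\FF_q(t)$, with $v_t(t)=1$. For $k\geq2$, let $S_k(\Gamma_1(t))$ be the space of Drinfeld cusp forms of weight $k$ and level $\Gamma_1(t)$, and let
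$$S_k:=\bigoplus_{m\bmod (q-1)}S_{k,m}(\GL_2(A))$$
be the space of cusp forms of level one, weight $k$ and all types. These spaces carry the respective operators
$$U_t\varphi(z)=\frac1t\sum_{b\in\FF_q}\varphi\Big(\frac{z+b}t\Big),\qquad T_t\varphi(z)=t^{k-1}\varphi(tz)+\frac1t\sum_{b\in\FF_q}\varphi\Big(\frac{z+b}t\Big).$$
The valuations of their eigenvalues, counted with multiplicity, are called \emph{slopes}.

For elliptic modular forms, the study of slopes has been guided by three questions.
\begin{enumerate}
\item How are the slopes distributed as $k\to\infty$?
\item Is there a combinatorial rule that produces them?
\item How do the small slopes vary with $k$?
\end{enumerate}
Gouv\^ea \cite{Go} predicted that the $T_p$-slopes, divided by $k-1$, become equidistributed in $[0,\frac1{p+1}]$. The ghost conjecture of Bergdall and Pollack \cite{BP} proposes an answer to the second question. Liu, Truong, Xiao and Zhao \cite{LTXZ} proved versions of both for $p\geq11$ and residual representations that are reducible and very generic at $p$.

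For Drinfeld cusp forms, Bandini and Valentino \cite{BV1,BV2} computed the matrix of $U_t$ and began a numerical search for patterns in the distribution of the slopes. Hattori \cite{Ha1} proved a theorem of Gouv\^ea--Mazur type. On the basis of his tables he suggested that the $n$-th smallest slope is at most $q^{n-1}$. The strongest results that we know of in the literature are the following. They hold also in level $\Gamma_1(t^r)$.

\begin{theorem}[\cite{Ha2,Per}]\label{known}
Every finite slope of $U_t$ on $S_k(\Gamma_1(t))$ lies in $\frac12\ZZ$ and is at most $k-2$. For each $n$, the $n$-th smallest finite slope and its multiplicity are eventually periodic in $k$.
\end{theorem}

De Vries \cite{dV} studied the smallest slopes of each type. For $q=2$ he has conjectured a description of all finite slopes; see the introduction of \cite{Per}. None of these results determines the distribution.

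We call $k$ \emph{admissible} if $S_k\neq0$. This holds for all large $k$ if $p=2$, and for all large even $k$ and no odd $k$ if $p$ is odd. The dimension of $S_k$ grows linearly along admissible $k$, by the structure of the ring of modular forms \cite{Ge}. We will see that the slopes of $T_t$ lie in $[0,\frac{k-2}2)$. For admissible $k$ we put
$$\mu_k:=\frac1{\dim S_k}\sum_{s}\delta_{s/(k-1)},$$
where $s$ runs over the slopes of $T_t$ on $S_k$. Our main theorem answers the first question. It is proved at the end of \S\ref{S:cluster}.

\begin{theorem}\label{main}
There is a weakly continuous family of probability measures $\mu^x$ on $[0,\frac12]$, indexed by $x\in\RR_{>0}/p^{\ZZ}$, with the following properties.
\begin{enumerate}
\item For every admissible $k$ and every $1$-Lipschitz function $F$,
$$\int F\,d\mu_k=\int F\,d\mu^{k-1}+O_q(k^{-1/2}).$$
\item Each $\mu^x$ is purely atomic, and its atoms lie in
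$$\Big\{\frac12-\frac y{2x}\ \Big|\ y\in\ZZ[1/p],\ y>0\Big\}.$$
In particular, $\mu^x$ and $\mu^{x'}$ are mutually singular when $x/x'$ is irrational.
\item The weak limit points of $(\mu_k)_k$ are exactly the measures $\mu^x$. There are uncountably many of them, so $(\mu_k)_k$ does not converge.
\end{enumerate}
Moreover, for each $\eta>0$ there is a constant $B(q,\eta)$ such that, in every weight $k$, all but at most $\eta k$ of the slopes lie in a set of at most $B(q,\eta)$ numbers.
\end{theorem}

To prove this we need the slopes exactly. In Definition~\ref{def:run} we describe $k-1$ sequences of signed base-$p$ digits, called \emph{runs of size $k-1$}. An elementary carrying procedure attaches to each run $\be$ an integer $\Omega(\be)$ and $f$ \emph{counters}, which are integers in $(-p,p)$.

\begin{theorem}\label{formula}
Let $k\geq2$.
\begin{enumerate}
\item The finite slopes of $U_t$ on $S_k(\Gamma_1(t))$ are the numbers $\frac12(k-2-\Omega(\be))$, where $\be$ ranges over the runs of size $k-1$ whose counters are all nonnegative.
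\item The slopes of $T_t$ on $S_k$ are given by the same expression, where $\be$ ranges over the runs of size $k-1$ whose counters all equal $p-1$.
\end{enumerate}
\end{theorem}

The $n$-th smallest slope is bounded in $k$ by Theorem~\ref{known}. The formula gives the bound proposed in \cite{Ha1}.

\begin{theorem}\label{small}
If $s_1<s_2<\cdots$ are the distinct finite slopes of $U_t$ on $S_k(\Gamma_1(t))$, then $s_n\leq q^{n-1}$ whenever $s_n$ is defined.
\end{theorem}

\begin{remark}
Several ingredients are not new. The use of the composition factors of $\Sym^{k-2}$ to cut up spaces of Drinfeld cusp forms is due to B\"ockle, Gr\"af and Perkins \cite{BGP}. Slopes are read off from triangular factorizations in \cite[Lemma~5]{BC}, and a variant is used in \cite{Ha2}. The facts about tilting modules come from Donkin \cite{Do} and Doty--Henke \cite{DH}. What we add is Proposition~\ref{key}. It decomposes the tensor product of the Steinberg module with a simple module compatibly with the weight filtration on unipotent invariants. We make no claim about other levels or about primes of higher degree.
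\end{remark}

\section{The slope formula}

\subsection{Runs}

\begin{definition}\label{def:move}
A \emph{state} consists of an integer $C$, the \emph{waste}, and of \emph{registers} $(z_c,\omega_c)\in\ZZ^2$ for $c\in\ZZ/f\ZZ$, with $|z_c|<p$. We call $z_c$ the \emph{counter} and $\omega_c$ the \emph{value} of the register.

Let $0\leq b<p$, $e\in\{b,b-2,\dots,-b\}$ and $P\in\ZZ$. We define the \emph{move} $(b,e,P)$ at a register $(z,\omega)=(z_c,\omega_c)$. A \emph{wall} is an element $w\in\{0,p,-p\}$ such that
\begin{equation}\label{eq:wall}
|w-z|+|z+e-w|\leq b.
\end{equation}
There is at most one wall, because \eqref{eq:wall} implies $|2(w-z)-e|\leq b$.
\begin{enumerate}
\item[(a)] If there is no wall, the register becomes $(z+e,\ \omega+eP)$.
\item[(b)] If $w=0$, the register becomes $(z+e,\ (z+e)P)$. The amount $\omega-zP$ is \emph{discarded}, that is, added to the waste.
\item[(c)] If $w=\ve p$ with $\ve=\pm1$, the register becomes $(z+e-w,\ (z+e-w)P)$. We then \emph{carry}: we make the move $(1,\ve,P')$ at register $c+1$, where $\ve P'=\omega+(w-z)P$.
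\end{enumerate}
\end{definition}

In case (a), $z$ and $z+e$ are nonzero, have the same sign, and lie in $(-p,p)$. In case (c) the new counter has absolute value at most $p-2$. Hence a chain of carries stops at the latest when it returns to register $c$.

\begin{definition}\label{def:run}
Let $\lambda=\sum_j\lambda_jp^j\geq0$ be written in base $p$. A \emph{run for $\lambda$} is a sequence $\be=(e_j)_j$ with $e_j\in\{\lambda_j,\lambda_j-2,\dots,-\lambda_j\}$. Its \emph{weight} is $\wt(\be):=\sum_je_jp^j$.

Start from the zero state, and for $j=0,1,\dots$ make the move $(\lambda_j,e_j,p^j)$ at register $j\bmod f$. We write $\bz(\be)$ for the final vector of counters, $C(\be)$ for the final waste, and $\Omega(\be)$ for the sum of the final values. We call $\be$ \emph{nonnegative} if all entries of $\bz(\be)$ are nonnegative, and we put $\bz^*:=(p-1,\dots,p-1)$.

Define $\Lambda(0)=\emptyset$ and $\Lambda(1)=\{0\}$. For $u=pu'+a\geq2$ with $0\leq a<p$, put
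$$\Lambda(u):=\big(a-1+p\Lambda(u'+1)\big)\cup\big(p-1-a+p\Lambda(u')\big),$$
where the first set is omitted if $a=0$. A \emph{run of size $u$} is an element $\lambda\in\Lambda(u)$ together with a run for $\lambda$.
\end{definition}

\begin{example}
(1) Let $q=4$ and $k=9$, so that $\Lambda(8)=\{7\}$. The nonnegative runs $(e_0,e_1,e_2)$ are $(1,1,1)$ with $\Omega=7$, the runs $(1,1,-1)$ and $(-1,1,1)$ with $\Omega=2$, and the runs $\pm(1,-1,1)$ with $\Omega=0$. The finite slopes are $0,\frac52,\frac52,\frac72,\frac72$.

(2) Let $q=2$ and $\lambda=2^{j_1}+\dots+2^{j_n}$ with $j_1<\dots<j_n$. Sort the nonnegative runs by the last time the counter is zero. For $0\leq l\leq n$, one finds $\frac13(2^l+2(-1)^l)$ runs with $\Omega=\sum_{i>l}2^{j_i}$. Taking $k=2^n+1$ gives $\mu^1=\sum_{j\geq2}2^{1-j}\delta_{2^{-j}}$.
\end{example}

\begin{lemma}\label{basic}
Let $\be$ be a run for $\lambda$, with final registers $(z_c,\omega_c)$.
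\begin{enumerate}
\item We have $\wt(\be)=C(\be)+\Omega(\be)$, and $z_c=0$ implies $\omega_c=0$. Replacing $\be$ by $-\be$ negates the final state.
\item We have $\sum_c|\omega_c|\leq\lambda$.
\item If $p$ is odd, then $\Omega(\be)\equiv\sum_cz_c\equiv\lambda\pmod2$.
\item If $\bz(\be)=\bz^*$, then $\Omega(\be)>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) is immediate from the definition.

(2) By \eqref{eq:wall}, the new value and the amount that leaves the register have absolute values adding up to at most $|\omega|+\lambda_jp^j$. Carries only add amounts together, pass them on or discard them.

(3) By induction, every $P$ that occurs is odd and $\omega_c\equiv z_c\pmod 2$. So every discarded amount is even.

(4) Consider the move $(b,e,p^j)$ for the top digit, made at a counter $z$. This counter ends at $p-1$.
\begin{itemize}
\item In case (a) this gives $e\geq0$.
\item In case (b), \eqref{eq:wall} forces $z=0$ and $e=p-1$.
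\item In case (c) the carry must come back and raise the counter from $p-2$ to $p-1$. So $w=p$ and $e=2p-2-z>0$.
\end{itemize}
In all cases the waste is unchanged, so $\Omega$ increases by $ep^j$. Before the move we had $|\Omega|<p^j$ by (2), which settles the case $e>0$. If $e=0$, the state has not changed and we use induction on the number of digits.
\end{proof}

\subsection{Representations of $\SL_2$}

\begin{notation}
Let $G=\SL_2$ over $\overline\FF_q$ and $\Gamma=\SL_2(\FF_q)$. Put
$$n(x)=\mat1x01,\qquad \sigma=\mat0{-1}10,\qquad N=\{n(x)\mid x\in\FF_q\}.$$
On a rational $G$-module we write $n(x)=\sum_ix^iE^{(i)}$ and $E=E^{(1)}$, so that $E^{(i)}$ raises weights by $2i$. The $j$-th Frobenius twist of $X$ is $X^{[j]}$. As a $\Gamma$-module it depends only on $j$ modulo $f$.

For $0\leq b<p$, let $L(b)=\Sym^b$, with weight vectors $v_e$. The simple $G$-modules are $L(\lambda)=\bigotimes_jL(\lambda_j)^{[j]}$. The vectors $v_\be=\bigotimes_jv_{e_j}$, indexed by the runs for $\lambda$, form a basis of $L(\lambda)$. Their weights $\wt(\be)$ are distinct and are ordered lexicographically, starting from the top digit.
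\end{notation}

Write $\nabla_u=\Sym^{u-1}$, with $\nabla_0=0$. If $u=p^Ju'+a$ and $0\leq a<p^J$, a comparison of characters gives
\begin{equation}\label{eq:split}
[\nabla_u]=[\nabla_a\otimes\nabla_{u'+1}^{[J]}]+[\nabla_{p^J-a}\otimes\nabla_{u'}^{[J]}]
\end{equation}
in the Grothendieck group. The case $J=1$ shows that the composition factors of $\nabla_u$ are the $L(\lambda)$ with $\lambda\in\Lambda(u)$. Each occurs once, since the weights of $\nabla_u$ are distinct. So there are exactly $u$ runs of size $u$.

For $0\leq d<p$, let $R_d$ be the indecomposable tilting module of highest weight $p-1+d$. Let $\chi_m$ be the character of $\Sym^m$, as a Laurent polynomial in $X$. We use the following standard facts; see \cite{Do}, \cite[\S1]{DH} and \cite[II.E]{Ja}.
\begin{enumerate}
\item[(T1)] A tensor product of tilting modules is tilting, and a tilting module is determined by its character. The modules $L(b)$ for $b<p$ and $R_d\otimes L(1)^{[1]}$ are indecomposable tilting modules.
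\item[(T2)] We have $R_0=L(p-1)$. For $d>0$, the character of $R_d$ is $\chi_{p-1+d}+\chi_{p-1-d}=\chi_{p-1}\cdot(X^d+X^{-d})$.
\item[(T3)] The module $R_d$ is free over $\overline\FF_q[E]/(E^p)$. The kernel of $E$ has a basis of vectors $r_z$ of weight $p-1+z$, for $z\in\{d,-d\}$, and these are fixed by every $n(x)$. The vector $r_d$ generates the Weyl module of highest weight $p-1+d$, and $r_{-d}$ generates $L(p-1-d)$.
\end{enumerate}

\begin{notation}
For $\bd=(d_0,\dots,d_{h-1})$ with $0\leq d_c<p$, put $R_\bd=\bigotimes_cR_{d_c}^{[c]}$. Its \emph{standard vectors} are the $r_\bz=\bigotimes_cr_{z_c}$ with $z_c=\pm d_c$. The weight of $r_\bz$ is $p^h-1+\sum_cz_cp^c$. We take $h=f$ unless we say otherwise.

Let $\St$ be the $\Gamma$-module of functions on $\PP^1(\FF_q)$ with sum zero. It is projective and isomorphic to $R_{(0,\dots,0)}$. For a nonzero vector $y=\sum_\be y_\be\otimes v_\be$ of $\St\otimes L(\lambda)$, let $\lead(y)$ be the run $\be$ of smallest weight with $y_\be\neq0$.
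\end{notation}

By (T1) and (T2), $R_\bd$ is a direct summand of $\St\otimes\bigotimes_cL(d_c)^{[c]}$. It is therefore free over the group algebra of $N$. Counting dimensions, we see that its standard vectors form a basis of $R_\bd^N$.

The following proposition is proved in \S\ref{S:key}.

\begin{proposition}\label{key}
For every $\lambda\geq0$, the $\Gamma$-module $\St\otimes L(\lambda)$ is a direct sum of modules of the form $R_\bd$ in such a way that the following hold.
\begin{enumerate}
\item The map $\lead$ is a bijection from the set of standard vectors of all summands to the set of runs for $\lambda$.
\item For each summand there are integers $C,\Omega_0,\dots,\Omega_{f-1}$ such that, for each of its standard vectors $r_\bz$, the run $\lead(r_\bz)$ ends with waste $C$ and registers $(z_c,\sgn(z_c)\Omega_c)$.
\end{enumerate}
\end{proposition}

The element $\Theta:=\sum_{x\in\FF_q}n(x)\sigma$ acts on the $N$-invariants of every $\Gamma$-module.

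\begin{lemma}\label{hecke}
In $R_\bd$ we have $\Theta r_\bz=0$ for $\bz\neq\bd$, and $\Theta r_\bd=\alpha r_{-\bd}+\beta r_\bd$, where $\alpha\neq0$, and $\beta=0$ unless $\bd=\bz^*$.
\end{lemma}

\begin{proof}
We have $\Theta=-\sum_{m\geq1}E^{(m(q-1))}\sigma$. The $m$-th term sends $r_\bz$ to weight $(2m-1)(q-1)-\sum_cz_cp^c$. For $m\geq2$ this is a weight of $R_\bd$ only if $m=2$ and $\bz=\bd=\bz^*$, and then it is the highest weight.

On $R_d$ we have $E^{(i)}=0$ for $i>2p-2$. The only solution of $\sum_ci_cp^c=q-1$ with $0\leq i_c\leq2p-2$ is $i_c=p-1$ for all $c$. Hence
$$E^{(q-1)}\sigma r_\bz=\bigotimes_cE^{(p-1)}\sigma r_{z_c}.$$
If $z_c<0$, the $c$-th factor is zero, because $r_{z_c}$ generates a module of dimension less than $p$. If $z_c=d_c$, it is one of the divided power basis vectors of the Weyl module, so it is nonzero. It is killed by $E$ and has weight $p-1-d_c$, so it is a multiple of $r_{-d_c}$.
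\end{proof}

\subsection{The matrix of $U_t$}

Put $\ell=k-2$. Bandini and Valentino obtained the following description from Teitelbaum's harmonic cocycles \cite{Te}. Their operators are $t$ times ours.

\begin{proposition}[{\cite{BV1}; see \cite[\S\S2--4]{BV2}}]\label{BV}
The space $S_k(\Gamma_1(t))$ has a basis $c_0,\dots,c_\ell$ with the following properties.
\begin{enumerate}
\item The matrix of $U_t$ is $MD$, where $D=\mathrm{diag}(1,t,\dots,t^\ell)$, $M_{ij}=0$ unless $i\equiv j\pmod{q-1}$, and otherwise
$$M_{ij}=(-1)^j\binom{\ell-i}j-\mathbf 1_{i<j}\binom{\ell-i}{j-i}.$$
\item The $c_j$ with $2j\equiv\ell\pmod{q-1}$ span $V^0:=\bigoplus_mS_{k,m}(\Gamma_0(t))$. Define $W$ on $V^0$ by $Wc_j=(-1)^{j+1}c_{\ell-j}$, and put $d_k=\dim S_k$. The oldforms form a subspace of $V^0$ of dimension $2d_k$, stable under $U_t$ and $WD$. The eigenvalues of $U_t$ on it are those of $T_t$ on $S_k$ together with $d_k$ zeros. The trace map $1+MW$ is an idempotent of rank $d_k$ whose image consists of oldforms.
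\end{enumerate}
\end{proposition}

We identify $c_j$ with the linear form dual to $X^{\ell-j}Y^j$ on binary forms of degree $\ell$. This makes the $\overline\FF_q$-span $V$ of the $c_j$ a $G$-module with character $\chi_\ell$, in which $c_j$ has weight $\ell-2j$. The $(i,j)$-entry of $\mat abcd$ is the coefficient of $X^{\ell-j}Y^j$ in $(aX+bY)^{\ell-i}(cX+dY)^i$. It follows that $W=-\sigma$ on $V^0$, and that $M$ is the matrix of the element
\begin{equation}\label{eq:M}
\sum_{x\in\FF_q}n(x)-\sum_{x\in\FF_q^\times}\mat1{-x}{1/x}0
\end{equation}
of the group algebra of $\Gamma$, which we also call $M$.

\begin{lemma}\label{MTheta}
Let $L$ be a $\Gamma$-module, and view $\St\otimes L$ as a space of functions $\phi:\PP^1(\FF_q)\to L$. Then $\phi\mapsto\phi(0)$ is an isomorphism $(\St\otimes L)^N\to L$. If $\theta$ is the operator on $L$ that corresponds to $\Theta$, then $M=-\sigma^{-1}\theta$.
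\end{lemma}

\begin{proof}
The invariant functions are given by $\phi(x)=n(x)v$ and $\phi(\infty)=-\sum_xn(x)v$, for $v\in L$. We have $(\Theta\phi)(0)=\sum_{b\in\FF_q}n(b)\sigma\,\phi(1/b)$. Hence
$$\sigma^{-1}\theta=-\sum_{x\in\FF_q}n(x)+\sum_{b\neq0}\sigma^{-1}n(b)\sigma n(1/b).$$
Since $\sigma^{-1}n(b)\sigma n(1/b)=\mat1{1/b}{-b}0$, this is the negative of \eqref{eq:M}.
\end{proof}

\begin{lemma}\label{newton}
Let $D'=\mathrm{diag}(t^{n_1},\dots,t^{n_d})$ with $n_1<\dots<n_d$. Let $B^-$ and $B^+$ be invertible lower and upper triangular matrices over $\overline\FF_q$. Let $\pi$ be an involution of a subset $I\subseteq\{1,\dots,d\}$, and let $\Pi$ be a matrix over $\overline\FF_q$ whose nonzero entries are exactly those in the positions $(\pi(i),i)$. Then the nonzero eigenvalues of $B^-\Pi B^+D'$ have valuations $s_i=\frac12(n_i+n_{\pi(i)})$, for $i\in I$.
\end{lemma}

\begin{proof}
The $(i,j)$-entry of $B^+D'B^-$ has valuation at least $\max(n_i,n_j)$, with equality if $i=j$. So $B^+D'B^-=D'^{1/2}KD'^{1/2}$, where $K$ is integral and reduces to an invertible diagonal matrix. Our matrix is conjugate to $D'^{1/2}\Pi D'^{1/2}K$, whose rows outside $I$ vanish. Its $I\times I$ block is $\mathrm{diag}(t^{s_i})K'$, where $K'$ is integral and reduces to a monomial matrix with permutation $\pi$.

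The principal minor of this block on $I'\subseteq I$ has valuation at least $\sum_{i\in I'}s_i$. Equality holds for $I'=\{i\mid s_i\leq s\}$, because this set is stable under $\pi$. Every other subset of the same size has a larger sum. So the Newton polygon has slopes $s_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{formula}]
(1) Every $G$-submodule of $V$ is spanned by some of the $c_j$, so it is stable under $M$ and $D$. We may therefore treat each composition factor $L(\lambda)$, $\lambda\in\Lambda(k-1)$, separately. On it, $Dv_\be=t^{(\ell-\wt(\be))/2}v_\be$. We order the $v_\be$ by decreasing weight.

For $\phi\in(\St\otimes L(\lambda))^N$, the run $\lead(\phi)$ indexes the term of smallest weight in $\phi(0)$. By Proposition~\ref{key}(1), the standard vectors thus give a basis of $L(\lambda)$ whose matrix $B_1$ is upper triangular.

Consider a summand $R_\bd$, with $C$ and $\Omega_c$ as in Proposition~\ref{key}(2), and put $\Omega=\sum_c\sgn(d_c)\Omega_c$. The run $\lead(r_\bd)$ is nonnegative and has weight $C+\Omega$. Each nonnegative run arises in this way from exactly one summand. The run $\lead(r_{-\bd})$ has weight $C-\Omega$. By Lemmas~\ref{hecke} and~\ref{basic}(4), we have $\lead(\Theta r_\bd)=\lead(r_{-\bd})$. Replacing each $r_{-\bd}$ by $\Theta r_\bd$ therefore gives a second basis with an upper triangular matrix $B_2$.

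Now $\theta=B_2\Pi_0B_1^{-1}$, where $\Pi_0$ sends each basis vector of weight $C+\Omega$ as above to the one of weight $C-\Omega$, and kills the other basis vectors. By Lemma~\ref{MTheta},
$$M=B^-\Pi B_1^{-1},\qquad B^-=\sigma^{-1}B_2\sigma,\quad \Pi=-\sigma^{-1}\Pi_0.$$
Here $B^-$ is lower triangular, and $\Pi$ sends weight $C+\Omega$ to weight $\Omega-C$.

The run of weight $\Omega-C$ is $-\lead(r_{-\bd})$. By Lemma~\ref{basic}(1) it is nonnegative, with waste $-C$ and the same $\Omega$. So $\Pi$ comes from an involution of the set of nonnegative runs. Lemma~\ref{newton} gives the slopes
$$\tfrac14(\ell-C-\Omega)+\tfrac14(\ell+C-\Omega)=\tfrac12(\ell-\Omega).$$

(2) The standard vectors are eigenvectors for the diagonal torus of $\Gamma$, and $\phi\mapsto\phi(0)$ commutes with this torus. So the argument above applies to the torus invariants $V^0$. The runs that occur there are those with $\sum_cz_cp^c\equiv0\pmod{q-1}$. The nonnegative ones have $\bz=0$ or $\bz=\bz^*$. A nonzero vector $\bz$ has $\sum_cz_cp^c\neq0$, so the only others have $\bz=-\bz^*$.

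The idempotent $1+MW=1-M\sigma$ preserves the filtration of $V^0$ induced by a composition series of $V$. Its rank $d_k$ is therefore the sum of the coranks of $M$ on the graded pieces. This is the number of runs with $\bz=-\bz^*$, which equals the number with $\bz=\bz^*$. The remaining $\dim V^0-2d_k$ runs have $\bz=0$ and give the slope $\ell/2$.

On the other hand, $U_t=MW\cdot WD$ acts as $-WD$ on the quotient of $V^0$ by the oldforms, and $(WD)^2=t^\ell$. So the slopes on $V^0$ are those of $T_t$, together with $d_k$ infinite slopes and $\dim V^0-2d_k$ slopes $\ell/2$. Comparing the two lists proves (2).
\end{proof}

\section{The distribution of slopes}

In this section $u=k-1$, and implied constants depend only on $q$.

Let $u=p^Ju'+a$ with $0\leq a<p^J$. By \eqref{eq:split}, cutting at the $J$-th digit identifies the runs of size $u$ with the pairs formed by a \emph{lower} and an \emph{upper} run, of sizes
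\begin{equation}\label{eq:cut}
(a,\ u'+1)\qquad\text{or}\qquad(p^J-a,\ u').
\end{equation}
The moves of the upper run start from the final state of the lower run.

\subsection{The limit measures}

\begin{lemma}\label{count}
There are constants $\rho(\bz)\geq0$, invariant under cyclic shifts of $\bz$, with the following property. The number of runs of size $a$ that end with counters $\bz$ is $\rho(\bz)a+O(1)$, provided that $p=2$ or $a-1\equiv\sum_cz_c\pmod2$.
\end{lemma}

\begin{proof}
By Proposition~\ref{key}, this number is the coefficient of $R_\bd$, $d_c=|z_c|$, in an expression for the Brauer character of $\St\otimes\nabla_a$. The group $\Gamma$ has $q$ classes of $p$-regular elements. They are distinguished by the Brauer character $\tau$ of $L(1)$, and the character of $\St$ vanishes on none of them. By (T2), the character of $R_\bd$ is that of $\St$ times a monic polynomial in $\tau$ of degree $\sum_cd_cp^c$. So these $q$ characters form a basis, and our coefficient is a fixed linear function of the Brauer character of $\nabla_a$.

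That character is $a$ at $1$, is $(-1)^{a-1}a$ at $-1$ if $p$ is odd, and is $O(1)$ elsewhere. This gives the estimate. The Frobenius automorphism of $\Gamma$ fixes $\pm1$ and shifts $\bd$ cyclically, which gives the invariance.
\end{proof}

By Theorem~\ref{formula}(2), $\dim S_k=\rho(\bz^*)u+O(1)$ for admissible $k$. In particular $\rho(\bz^*)>0$.

\begin{proposition}\label{periodic}
Let $F:\RR\to[-1,1]$ be $1$-Lipschitz. There is a continuous function $H_F$ on $\RR_{>0}/p^\ZZ$ such that, for admissible $k$,
$$A_F(u):=\frac1u\sum_{\be}F\Big(\frac{\Omega(\be)}u\Big)=H_F(u)+O(u^{-1/2}),$$
where $\be$ ranges over the runs of size $u$ with $\bz(\be)=\bz^*$.
\end{proposition}

\begin{proof}
For an integer $m\geq1$ define a measure
$$\beta_m:=\sum_\bz\rho(\bz)\sum_{\be}\delta_{\Omega_\bz(\be)}.$$
Here the moves of a run $\be$ of size $m$ are started from counters $\bz$ and zero values. The inner sum is over those $\be$ that then end with counters $\bz^*$, and $\Omega_\bz(\be)$ is the sum of the final values. Define $\beta_\xi$ for real $\xi\geq1$ by linear interpolation. The function
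$$H(\xi):=\frac1\xi\int F(y/\xi)\,d\beta_\xi(y)$$
is continuous on $[1,\infty)$.

Let $p^J\leq u$ and $\xi=u/p^J$, and cut the runs as in \eqref{eq:cut}. The counters evolve independently of the values, and each value left by the lower run is eventually either kept or discarded. Suppose that the lower run ends with counters $\bz$, after relabelling the registers by a shift of $J$. Lemma~\ref{basic}(2) then gives
$$\Omega(\be)=p^J\Omega_\bz(\be')+O(p^J),$$
where $\be'$ is the upper run.

We count the lower runs by Lemma~\ref{count}. For odd $p$ its parity condition holds for all terms that occur. Indeed, a move changes $\sum_cz_c$ by $b$ modulo $2$, the entries of $\bz^*$ are even, and the two sizes in \eqref{eq:cut} have the same parity because $u$ is odd. The two lower sizes are $p^J$ times the coefficients of $\beta_{u'+1}$ and $\beta_{u'}$ in $\beta_\xi$, and there are $O(\xi)$ upper runs. We obtain
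\begin{equation}\label{eq:approx}
A_F(u)=H(u/p^J)+O(p^J/u+p^{-J}).
\end{equation}

Fix $\xi\geq1$, and let $J\to\infty$ along admissible weights with $u\geq p^J$ and $u/p^J\to\xi$. Comparing \eqref{eq:approx} for $J$ and $J-1$ gives $H(p\xi)-H(\xi)=O(1/\xi)$. So $H_F(\xi):=\lim_mH(p^m\xi)$ exists, is continuous, is invariant under $\xi\mapsto p\xi$, and differs from $H(\xi)$ by $O(1/\xi)$. Finally, take $J=\lfloor\frac12\log_pu\rfloor$ in \eqref{eq:approx}.
\end{proof}

\subsection{Atoms}\label{S:cluster}

\begin{proposition}\label{cluster}
For every $\eta>0$ there is an integer $h$ with the following property. If $p^n\leq u<p^{n+1}$ and $n\geq h$, then all but at most $\eta u$ runs $\be$ of size $u$ satisfy $p^{n-h}\mid\Omega(\be)$.
\end{proposition}

\begin{proof}
Put $J=n-h$. A move $(b,\pm b,P)$ has the same effect as $b$ unit moves $(1,\pm1,P)$, up to the order in which a returning carry is received. A register that receives $m$ units of one sign, directly or by carries, and none of the other sign, emits at least $m/p-2$ carries of that sign. So there is a constant $m_0=m_0(q)$ with the following property: if $e_j=\ve\lambda_j$ at $m_0$ successive nonzero digits, then every register receives at least $p$ units of sign $\ve$ and none of sign $-\ve$.

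Call a block of $2m_0$ successive nonzero digits in positions $\geq J$ \emph{clearing} if $e_j=\lambda_j$ on its first half and $e_j=-\lambda_j$ on its second half. After the first half all counters are nonnegative. During the second half each register meets the wall $0$ and discards its old value, and it does so before it emits any carry. So after a clearing block all values are divisible by $p^J$, and this persists to the end.

If $\lambda$ has at least $K'=2m_0K$ nonzero digits in positions $\geq J$, then the proportion of its runs with no clearing block is at most $(1-p^{-2m_0})^K$. Choose $K$ so that this is at most $\eta/2$.

There are at most $(p(h+2))^{K'}$ integers below $p^{h+1}$ with fewer than $K'$ nonzero digits, and each has at most $p^{K'}$ runs. By \eqref{eq:cut}, the remaining $\lambda\in\Lambda(u)$ therefore have at most
$$p^J\big(p^2(h+2)\big)^{K'}\leq u\,p^{-h}\big(p^2(h+2)\big)^{K'}$$
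runs in total. This is at most $\eta u/2$ for large $h$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Theorem~\ref{formula}(2), the normalized slopes are the numbers
$$\frac12-\frac{\Omega(\be)}{2u}-\frac1{2u},\qquad \bz(\be)=\bz^*.$$
They lie in $[0,\frac12]$ by Lemma~\ref{basic}(2) and (4). Recall that $\dim S_k=\rho(\bz^*)u+O(1)$. By Proposition~\ref{periodic}, the integral of a $1$-Lipschitz function against $\mu_k$ equals a continuous function of $u\in\RR_{>0}/p^\ZZ$ plus $O(k^{-1/2})$.

For $x\in[1,p)$, let $u_n$ be the least odd integer $\geq xp^n$. Then $\mu_{u_n+1}$ converges weakly to a probability measure $\mu^x$, and the continuous function above is the integral against $\mu^x$. This proves continuity and (1). Since $\RR_{>0}/p^\ZZ$ is compact, it also shows that the $\mu^x$ are exactly the limit points.

By Proposition~\ref{cluster} and Lemma~\ref{basic}(4), all but $\eta u$ of the slopes have $\Omega(\be)=yp^n$ with $y$ in the finite set $p^{-h}\ZZ\cap(0,p)$. This proves the last assertion of the theorem, with $B(q,\eta)=p^{h+1}$; the case $n<h$ is trivial. Passing to the limit along $u_n$, we see that $\mu^x$ gives mass at least $1-O(\eta)$ to the corresponding points $\frac12-\frac y{2x}$. Letting $\eta\to0$ proves (2), and (3) follows.
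\end{proof}

\subsection{Small slopes}

\begin{notation}
Let $\Sigma(u)$ be the set of finite slopes on $S_{u+1}(\Gamma_1(t))$, with $\Sigma(0)=\emptyset$. For $m\geq1$ put $I_m=[q^{m-1},q^m)$. The move at position $j$ is called \emph{full} if $e_j=\lambda_j$.
\end{notation}

A full move keeps nonnegative counters nonnegative, and then it leaves the waste unchanged. The run for $\lambda=u-1$ with only full moves shows that $0\in\Sigma(u)$ for $u\geq1$. By Lemma~\ref{basic}, $\Sigma(u)\subseteq[0,u-1]$, and $\Sigma(u)\subseteq\ZZ$ if $p$ is odd.

In \eqref{eq:cut}, extend a nonnegative lower run by the upper run of highest weight. This shows that
\begin{equation}\label{eq:inherit}
\Sigma(u)\supseteq\Sigma(a)\cup\big(a+\Sigma(p^J-a)\big)\ni a\qquad\text{if }u\geq p^J\text{ and }a=u\bmod p^J.
\end{equation}

\begin{lemma}\label{window}
If $u\geq q^m$, then $\Sigma(u)$ meets $I_m$, except possibly when $p=2$, $q^m\mid u$, and either $m=1$ or $q=2$.
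\end{lemma}

\begin{proof}
Let $a=u\bmod q^m$. By \eqref{eq:inherit} we may assume that $a<q^{m-1}$. The top $f$ digits of $\lambda:=q^m-1-a$ then equal $p-1$, and the others form the number $\lambda':=q^{m-1}-1-a$. Each nonnegative run for $\lambda$ gives an element $s=a+\frac12(\lambda-\Omega)<q^m$ of $\Sigma(u)$. We need one with $s\geq q^{m-1}$.

\textbf{Case 1: $p$ is odd.} Make full moves below the top position $j=fm-1$. Let $(z,\omega)$ be the register met at $j$, so that $z,\omega\geq0$. If $z=0$, take $e_j=p-3$, which gives $s\geq p^j$. If $z>0$, take $e_j=p-1-2z$. The wall is then $0$, the new counter is $p-1-z$, and $\lambda-\Omega=zp^j+\omega$. For $f\geq2$ this gives $s\geq p^j/2\geq q^{m-1}$. For $f=1$ we have $\omega=\lambda'$, so $s\geq q^{m-1}-\frac12$, and $s$ is an integer.

\textbf{Case 2: $p=2$ and $\lambda'=0$.} If $m=1$ we are in the excluded case. Otherwise $q^m-a$ is odd and at least $3$, so $1\in\Sigma(q^m-a)$ by \eqref{eq:inherit}. Hence $q^{m-1}=a+1\in\Sigma(u)$.

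\textbf{Case 3: $p=2$ and $\lambda'>0$.} Make full moves on $\lambda'$. Some counter is then $1$. If $f=1$, take $-1$ at the top digit. This gives $\Omega=0$ and $s=\frac12(2^m-1+a)$, which suffices unless $a=0$.

If $f\geq2$, take at each of the top $f$ positions $e_j=1$ if the counter met is $0$, and $e_j=-1$ if it is $1$. We make one exception: if $z_0$ is the only nonzero counter, we take $e_j=1$ at the first of these positions, and the carry makes $z_1=1$. The run is nonnegative, and $e_j=-1$ for some $j>f(m-1)$. So $\lambda-\Omega\geq2^j\geq2q^{m-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{small}]
We have $s_1=0$. Let $n\geq1$. To prove $s_{n+1}\leq q^n$ we may assume that $\max\Sigma(u)>q^n$, so that $u>q^n$. It suffices to find $n$ elements of $\Sigma(u)$ in $(0,q^n]$. Lemma~\ref{window} provides them unless $p=2$ and $q\mid u$, which we now assume. We use \eqref{eq:inherit} repeatedly.

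\textbf{Case 1: $q\geq4$.} The intervals $I_2,\dots,I_n$ are met, and $u\geq2q$. Suppose that $2q\mid u$. The run $(1,\dots,1,-1)$ for $2q-1$ shows that $\frac{q+1}2\in\Sigma(2q)\subseteq\Sigma(u)$, so $I_1$ is met.

Otherwise $q\in\Sigma(u)$, which settles $n=1$. For $n\geq2$ we need a second element in $I_2$. We take $u\bmod q^2$ if this differs from $q$. If it equals $q$, we take $2q\in q+\Sigma(q^2-q)$.

\textbf{Case 2: $q=2$.} Nonnegative runs have $\Omega\geq0$ by Lemma~\ref{basic}, so $u>2^{n+1}$. Let $2^h$ be the exact power of $2$ dividing $u$. For $J\geq2$, the run $(1,\dots,1,-1)$ shows that $2^{J-1}-\frac12\in\Sigma(2^J)$. Together with Lemma~\ref{window}, this shows that $\Sigma(u)$ meets $I_m$ for all $m\leq n$ with $m\neq h$. So we may assume that $h\leq n$.

Then $\Sigma(u)\supseteq2^h+\Sigma(2^h)$. The element $2^h$ settles $n=h$. If $n>h\geq2$, we get two elements in $I_{h+1}$. If $n>h=1$, we use $\Sigma(6)=\{0,2,\frac52\}$. For $u\equiv6\pmod8$, the set $\Sigma(u)$ contains $2$ and $\frac52$. For $u\equiv2\pmod8$, it contains $2$, $4$ and $\frac92$. Either list supplies the missing element.
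\end{proof}

\section{Proof of Proposition~\ref{key}}\label{S:key}

\subsection{Decompositions for the algebraic group}

\begin{notation}
Consider $h\geq1$ registers placed in a row, and make a move $(b,e,P)$ at register $0$. A carry $(1,\ve,P')$ out of register $h-1$ is not performed but is recorded as an \emph{overflow}. This sends each pair $(\bz,e)$, where $\bz$ is the vector of initial counters, to an \emph{outcome}. The outcome is the new vector $\bz'$ if there is no overflow, and is $(\bz',\ve)$ otherwise.

The standard vectors of $R_{\bd'}\otimes L(1)^{[h]}$ are the $r_{\bz'}\otimes v_\ve$. We say that a vector of $R_\bd\otimes L(b)$ has \emph{leading pair} $(\bz,e)$ if it is a nonzero multiple of $r_\bz\otimes v_e$ modulo $\sum_{e'>e}R_\bd\otimes v_{e'}$.
\end{notation}

\begin{lemma}\label{algebraic}
Let $\bd=(d_0,\dots,d_{h-1})$ and $0\leq b<p$. The $G$-module $R_\bd\otimes L(b)$ is a direct sum of modules $R_{\bd'}$ and $R_{\bd'}\otimes L(1)^{[h]}$ in such a way that the following hold.
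\begin{enumerate}
\item Each standard vector $r_{\bz'}$, respectively $r_{\bz'}\otimes v_\ve$, has a leading pair, whose outcome is $\bz'$, respectively $(\bz',\ve)$. Each pair $(\bz,e)$ with $z_c=\pm d_c$ occurs exactly once in this way.
\item Fix integers $P$ and $\Omega_c$, and let the initial values be $\sgn(z_c)\Omega_c$. For the pairs that belong to one summand, the final values are $\sgn(z'_c)\Omega'_c$, and the $\Omega'_c$, the amount discarded and the integer $P'$ of an overflow depend only on the summand.
\end{enumerate}
\end{lemma}

\begin{proof}
\textbf{Step 1: $h=1$.} Write $d=d_0$ and $\Omega=\Omega_0$. By \eqref{eq:wall}, the pairs $(z,e)$ with $z=\pm d$ fall into the following blocks, according to the three cases of Definition~\ref{def:move}. We attach a module to each block.
\begin{enumerate}
\item[(a)] The pairs $\pm(d,e)$, when they have no wall. The module is $R_{d+e}$.
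\item[(b)] For fixed $z=\pm d$ and $0\leq m\leq b-d$ with $m\equiv b-d\pmod2$, the pairs $(z,-z\pm m)$. The module is $R_m$.
\item[(c)] For $0\leq m\leq b+d-p$ with $m\equiv b+d-p\pmod2$, the pairs $(\ve d,\ \ve(p-d)\pm m)$ for both signs $\ve$. The module is $R_m\otimes L(1)^{[1]}$.
\end{enumerate}
Statement (2) holds on each block. In (a) we have $\Omega'=\Omega+eP$. In (b) we have $\Omega'=mP$, and $\sgn(z)(\Omega-dP)$ is discarded. In (c) we have $\Omega'=mP$ and $P'=\Omega+(p-d)P$.

The module of a block has character $\chi_{p-1}\sum X^{z+e}$, where the sum is over the block. By (T1), the direct sum of these modules is isomorphic to $R_d\otimes L(b)$. Fix an isomorphism. The standard vectors are weight vectors, and they form a basis of the kernel of $E$.

If $\sum_ey_e\otimes v_e$ is a nonzero weight vector killed by $E$, then the first nonzero $y_e$ is killed by $E$. So the vector has a leading pair $(z,e)$, and its weight is $p-1+z+e$. Two different pairs have the same sum $z+e$ only if $d>0$ and $|z+e|\leq b-d$, that is, only in case (b). For all other blocks, the weights force the leading pairs to be as required.

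Now let $d>0$, and let $m$ be as in (b). There are two blocks with module $R_m$, and we choose their embeddings anew.

For $z=-d$ we use the submodule $L(p-1-d)\otimes L(b)$. It is tilting of highest weight less than $2p-2$, and its character contains $\chi_{p-1+m}$ by the Clebsch--Gordan rule. So it has a summand $R_m$. The kernel of $E$ on $L(p-1-d)$ is spanned by $r_{-d}$. Hence the standard vectors of this summand have leading pairs $(-d,d\pm m)$.

For $z=d$ we use a linear combination $\psi$ of the two original embeddings. For each sign, $\psi\mapsto\psi(r_{\pm m})$ is an isomorphism onto the two-dimensional space of vectors of weight $p-1\pm m$ killed by $E$. The vectors in this space without leading pair $(d,-d\pm m)$ lie on a line. So we can choose $\psi$ to give both required leading pairs.

We now have a map from the direct sum of the block modules to $R_d\otimes L(b)$ under which the standard vectors have distinct leading pairs. It is injective on the kernel of the nilpotent operator $E$, hence injective. It is an isomorphism by dimension.

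\textbf{Step 2: $h>1$.} Write $R_\bd=R_d\otimes R'^{[1]}$ with $R'=R_{(d_1,\dots,d_{h-1})}$, and decompose $R_d\otimes L(b)$ by Step~1. A summand $R_m$ gives the summand $R_m\otimes R'^{[1]}$. There is no carry here, so (1) and (2) hold for it.

A summand of type (c) gives $R_m\otimes(R'\otimes L(1))^{[1]}$. We decompose $R'\otimes L(1)$ by induction on $h$, using the move $(1,\ve,P')$. Up to the order of the factors and a nonzero scalar, a resulting standard vector is
$$(r_{z'}\otimes v_1)\otimes r_{\bz''}\qquad\text{or}\qquad(r_{z'}\otimes v_{-1})\otimes r_{\bz''}+(r_{z'}\otimes v_1)\otimes y,$$
with $r_{\bz''},y\in R'$. In $R_d\otimes L(b)$, the vector $r_{z'}\otimes v_\ve$ has leading pair $(\ve d,\ \ve(p-d)+z')$. The second entry is larger for $\ve=1$ than for $\ve=-1$, so the term with $y$ does not affect the leading pair. Statements (1) and (2) now follow from Step~1 and the induction hypothesis.
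\end{proof}

\subsection{Passage to the finite group}

\begin{proof}[Proof of Proposition~\ref{key}]
We use induction on the number of digits of $\lambda$. For $\lambda=0$ we have $\St\cong R_{(0,\dots,0)}$. Suppose that the proposition holds for some $\lambda<p^j$, and consider $\lambda+bp^j$ with $0\leq b<p$.

Fix a summand $R_\bd$ of $\St\otimes L(\lambda)$. We have to decompose $R_\bd\otimes L(b)^{[j]}$. We twist by a power of the Frobenius automorphism of $\Gamma$ and relabel the registers cyclically. This allows us to assume that the module is $R_\bd\otimes L(b)$ and that the new move is made at register $0$. We apply Lemma~\ref{algebraic} with $h=f$ and $P=p^j$.

Since the order on runs is lexicographic, a vector with leading pair $(\bz,e)$ has $\lead$ equal to the run $(\lead(r_\bz),e)$. So the summands $R_{\bd'}$, which correspond to moves without overflow, have the required properties.

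Consider a summand $Y=R_{\bd'}\otimes L(1)^{[f]}$. Here $d'_0\leq p-2$, and the move is completed by making the move $(1,\ve,P')$ at register $0$. As a $\Gamma$-module, $Y$ equals $R_{\bd'}\otimes L(1)$. We apply Lemma~\ref{algebraic} to this $G$-module and this move. No further carry occurs, so $Y$ is a direct sum of $\Gamma$-modules $R_{\bd''}$. Up to a nonzero scalar, each of their standard vectors has the form
$$y=y_1+y_2,\qquad y_1=r_{\bz'}\otimes v_\ve,\quad y_2=y'\otimes v_1.$$
Here $y'=0$ if $\ve=1$, and otherwise the weight of $y'$ is $2$ less than that of $r_{\bz'}$. It remains to prove that
\begin{equation}\label{eq:lead}
\lead(y)=\lead(y_1).
\end{equation}
Indeed, the bijection in (1) and the shape of the final states in (2) then follow from the two applications of Lemma~\ref{algebraic}.

We may assume that $\ve=-1$. View $y_1$ and $y_2$ in the $G$-module $Y\subseteq R_\bd\otimes L(b)$, where $v_{\pm1}$ has weight $\pm q$. There the weight of $y_2$ exceeds that of $y_1$ by $2(q-1)$. Let $(\bz,e)$ be the leading pair of $y_1$, and let $y_0\otimes v_{e_0}$ be the nonzero component of $y$ with smallest $e_0$. There is no cancellation between $y_1$ and $y_2$, so $e_0\leq e$.

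Since $y$ is $N$-invariant, so is $y_0$. Hence $y_0$ is a combination of standard vectors of $R_\bd$, and all of these have weights in $[0,2(q-1)]$. The contribution of $y_2$ to $y_0$ has weight
$$\wt(r_\bz)+(e-e_0)+2(q-1).$$
It therefore vanishes unless $e_0=e$ and $\bz=-\bz^*$, and then it is a multiple of $r_{\bz^*}$.

It follows that $e_0=e$, and that $y_0$ is a nonzero multiple of $r_\bz$, to which a multiple of $r_{\bz^*}$ may be added when $\bz=-\bz^*$. In that case the runs $\lead(r_{\pm\bz^*})$ have weights $C\pm\Omega$ by the induction hypothesis, and $\Omega>0$ by Lemma~\ref{basic}(4). So $\lead(y_0)=\lead(r_\bz)$ in all cases. This proves \eqref{eq:lead} and the proposition.
\end{proof}

\end{document}
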